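# Arbitrary Stability Diagrams and Wada Boundaries for an Obstacle in a Model of Ventricular Tissue

Claude

*Autonomous unpublished manuscript*

**Abstract**

Reentrant waves of electrical activation underlie dangerous ventricular arrhythmias, and inexcitable obstacles can decide whether such waves survive. Simulations have shown that the final state of model tissue depends sensitively on the position of an obstacle, and have suggested that the boundaries between outcomes are fractal. We prove stronger forms of both statements for the Panfilov partial differential equations in a regime of slow recovery. We consider three final states: quiescence, and a wave that rotates for ever around the obstacle in either sense. Any assignment of these states to finitely many obstacle positions, however closely spaced, is realised by a single smooth initial condition. If the smallest recovery rate is set to zero, there are smooth initial conditions for which the three states share a boundary of positive area, and hence of Hausdorff dimension two. The construction uses no chaotic orbit.

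## 1 Introduction

Ventricular tissue is an excitable medium. A cell that is pushed past its threshold fires, excites its neighbours, and must then recover before it can fire again. If a wave of excitation finds a circuit that is long enough for this recovery, it can circulate indefinitely. Such reentry is associated with ventricular tachycardia, and its breakup with fibrillation. Scars and large blood vessels provide circuits of this kind, so it is important to know how the fate of a wave depends on where they lie.

Shajahan, Sinha and Pandit [1,2] studied this question numerically in the Panfilov and Luo-Rudy I models. They fixed the initial condition, moved a square obstacle, and recorded whether the tissue ended in spiral turbulence, with an anchored rotating spiral (RS), or in the quiescent state (Q). The resulting *stability diagram* had fractal-like boundaries down to a resolution of 1 mm. They attributed this to a fractal basin boundary [4] associated with spatiotemporal chaos. Shajahan, Nayak and Pandit [3] found similar sensitivity in more detailed ionic models. To our knowledge, no such diagram has been proved to be fractal for a partial-differential-equation model of cardiac tissue.

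The theory of anchored waves goes back to Wiener and Rosenblueth [6], and the description of a pulse by its front and back is reviewed by Tyson and Keener [7]. Li and Scheel [8] proved the existence and stability of anchored spirals in a curvature-flow approximation, and Cortez *et al* [9] found instabilities in related flows. Alford and Auchmuty [10] studied the bifurcation of rotating waves in the FitzHugh-Nagumo equations. Sharp-interface limits of such systems were established in Refs. [11,12], and Berestycki, Hamel and Matano [13] analysed the passage of a scalar bistable front around an obstacle. We draw on these ideas, but we have to control a two-component wave through infinitely many turns.

We show that, for slow recovery, *every* finite stability diagram made of Q and the two senses of RS occurs. We also construct diagrams in which the *Wada set* [5], the set of positions on the boundaries of all three regions at once, has positive area. Our recovery rates and initial conditions differ from those of Refs. [1,2], and we prove nothing about spiral turbulence.

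Section 2 describes the model. Section 3 states the theorem and constructs the initial conditions. Section 4 discusses its scope. The Appendices prove that the rotating waves persist for all time.

## 2 Models

The Panfilov equations [14] for the transmembrane potential $V$ and the recovery variable $g$ are

$$V_t=\nabla^2V-f(V)-g,\qquad g_t=\varepsilon(V,g)(3V-g).$$

As in Ref. [1], $f(V)=20V$ for $V<e_1$, $f(V)=a-3V$ for $e_1\le V\le e_2$, and $f(V)=15(V-1)$ for $V>e_2$, with $a=0.06$. We use the unrounded values $e_1=a/23$ and $e_2=(15+a)/18$, which make $f$ continuous. We call $e_1<V<e_2$ the *strip*. The rate $\varepsilon$ is $\varepsilon_2$ for $V>e_2$, $\varepsilon_3$ for $V<e_1$ and $g<g_1$, and $\varepsilon_1$ otherwise.

We take $\varepsilon_2=\varepsilon_3=\delta$, $\varepsilon_1=\kappa\delta$ with $0\le\kappa\le1$, and $g_1>6$. With lengths and times measured in units of $1/\delta$,

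$$\delta V_t=\delta^2\nabla^2V-f(V)-g,\qquad 
g_t=\begin{cases}\kappa(3V-g)&\text{in the strip,}\\ 3V-g&\text{outside it.}\end{cases}\tag{1}$$

By a solution we mean a pair with $|V|\le2$, $|g|\le6$ and $|g_t|\le12$ that satisfies the first equation weakly and the second wherever $V\ne e_1,e_2$. This rectangle is invariant, so solutions are obtained by smoothing $\varepsilon$ and passing to the limit. Our statements hold for every solution.

The tissue $\Omega_p$ is the square $(0,5\ell)^2$ with the obstacle $p+[0,\ell]^2$ removed; these are the proportions of Ref. [1]. All boundaries are no-flux. The position $p$ ranges over $I^2$, where $I=(7\ell/4,9\ell/4)$, so the central square $[9\ell/4,11\ell/4]^2$ is always covered. An initial condition is a pair of functions on the whole square, independent of $p$.

We use the time-delay phase of Ref. [15], namely the argument of

$$W(x,t)=\big(V(x,t)-\tfrac12\big)+i\big(V(x,t-A/2)-\tfrac12\big),$$

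where $A$ is the action-potential duration defined below. The final state is

- **Q** if $(V,g)\to(0,0)$ uniformly;
- **RS$_\pm$** if, at all large times, $W$ has no zero in the tissue and has winding number $\pm1$ around the obstacle, and the phase tends to $+\infty$ at every point.

For $-20e_1<\gamma<2.45$, the zeros of $f+\gamma$ are

$$V_-(\gamma)=-\gamma/20,\qquad V_0(\gamma)=(\gamma+a)/3,\qquad V_+(\gamma)=1-\gamma/15 .$$

Let $c(\gamma)$ be the speed of the planar front of $u_t=u_{xx}-f(u)-\gamma$, counted positive when $V_+$ invades. It is continuous and strictly decreasing [16,17], and $c_0=c(0)>0$ because $\int_0^1f<0$.

The Fisher-KPP speed of the middle zero is $2\sqrt3$. At this speed or above, the travelling-wave orbit that leaves the invading state ends at $V_0$, so $|c|<2\sqrt3<4$. At a fixed lower speed it crosses $V_0$ with nonzero slope, and so overshoots the invaded state once that state is close enough to $V_0$. Hence $c\to-2\sqrt3$ as $\gamma\to2.45$, and there is a unique $g_b\in(0,2.45)$ with $c(g_b)=-c_0$. At this level the back of a pulse keeps pace with its front.

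On the upper branch, $g$ rises from zero as $\Gamma(s)=2.5(1-e^{-1.2s})$. We define $A$ by $\Gamma(A)=g_b$, and put $b=c_0A$. We fix $m>0$ such that $V_0(\gamma)\pm4m$ lies in the strip for $0\le\gamma\le g_b$.

## 3 Obstacles in the Medium

**Theorem.** *There are $\ell$ and $\delta_0>0$ such that the following hold for every $0<\delta<\delta_0$.*

*(i) Label finitely many distinct positions in $I^2$ arbitrarily with Q, RS$_+$ and RS$_-$. There are a smooth initial condition and $\kappa_0>0$ such that, for $0\le\kappa\le\kappa_0$, each position leads to the state with which it is labelled. This persists under sufficiently small changes of the positions and of the initial condition.*

*(ii) Let $\kappa=0$, and let $Z\subset I$ be compact and nowhere dense. There is a smooth initial condition for which every neighbourhood of every point of $Z\times I$ contains open sets of positions that lead to each of Q, RS$_+$ and RS$_-$.*

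If $Z$ is a Cantor set of positive length, the Wada set has positive area and Hausdorff dimension two. Its area can be made arbitrarily close to that of $I^2$.

### Prepared states

Put $\xi=x_1-5\ell/2$, and call the tissue above the obstacle with $|\xi|<\ell/4$ the *upper channel*. Let $g^0=\Gamma((b-|\xi|)/c_0)$ where $|\xi|\le b$ in this channel, and $g^0=0$ elsewhere. Let $U_+$ and $U_-$ be the parts $0<\xi<b$ and $-b<\xi<0$ of the channel, and let $U_0$ be empty.

Given $\rho>0$, a state is *prepared of type* $j\in\{0,+,-\}$ if $|g-g^0|<\rho$ and

$$V-V_0(g)>m\ \text{ on }U_j,\qquad V-V_0(g)<-m\ \text{ off }U_j .$$

The last two conditions are waived within distance $\rho$ of the two vertical ends of $U_j$.

**Proposition.** *There are $\ell$, $\rho$ and $\delta_0$ such that, for $\delta<\delta_0$, $p\in I^2$ and $0\le\kappa\le1$, prepared states of types $0,+,-$ lead to Q, RS$_+$, RS$_-$, respectively. In the rotating states, all late inter-beat intervals lie between $3.9\ell/c_0$ and $4.1\ell/c_0$.*

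The proof is in the Appendices. It remains to steer one initial condition to different prepared states for different positions.

### A threshold state common to all positions

Smooth $V_0(g^0)$ in $\xi$ to obtain a function $V^*$, independent of $\delta$, with values in $[V_0(0),V_0(g_b)]$ and $|3V^*-a-g^0|<\rho/2$. Extend it smoothly through the central square, and set

$$g^*=(\delta^2\nabla^2+3)V^*-a .$$

In the tissue, $V^*$ depends only on $\xi$ in the upper channel and is constant elsewhere. It therefore satisfies the no-flux condition for every $p$. For $\kappa=0$, the pair $(V^*,g^*)$ is thus stationary for all positions at once.

While $V$ stays in the strip, perturbations of $V$ evolve exactly by $e^{t\mathcal L}$, where $\mathcal L=(\delta^2\nabla^2+3)/\delta$ with Neumann conditions on $\Omega_p$. Let $\phi_k$ and $\mu_k$ be the orthonormal eigenfunctions and the eigenvalues of $-\nabla^2$. Let $\Pi_p$ project onto the finitely many growing modes, those with $\delta^2\mu_k<3$.

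Choose smooth functions $\chi_j$ with $|\chi_j|\le2m$ that equal $2m$ on $U_j$ and $-2m$ off it, except within $\rho$ of its ends. Like $V^*$, they are to depend only on $\xi$ in the upper channel.

**Lemma 1.** *If $z$ is bounded and $\Pi_pz=e^{-T\mathcal L}\Pi_p\chi_j$, then*

$$\|e^{t\mathcal L}z-e^{-3(T-t)/\delta}\chi_j\|_\infty\le C\delta^2+C_{\delta,p}\|z\|_\infty\qquad(0\le t\le T).$$

*Neither constant depends on $T$, and $C$ does not depend on $\delta$ or $p$.*

*Proof.* For $s\ge0$, the operator $e^{-s\mathcal L}\Pi_p-e^{-3s/\delta}$ multiplies $\phi_k$ by a number of modulus at most $\delta^2\mu_k/3$. This is clear if $\delta^2\mu_k\ge3$. Otherwise it follows from $0\le e^{-r(3-q)}-e^{-3r}\le q/3$, which holds for $r\ge0$ and $0\le q<3$.

Both $\chi_j$ and $\nabla^2\chi_j$ satisfy the no-flux condition. On our uniformly Lipschitz planar domains, $\|u\|_\infty\le C(\|u\|_2+\|\nabla^2u\|_2)$ for $u$ in the domain of the Neumann Laplacian. Taking $s=T-t$ gives the term $C\delta^2$.

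The remainder is $e^{t\mathcal L}(1-\Pi_p)z$. For $t\le\delta$ it is bounded by the maximum principle. Its $L^2$ norm never increases, so $L^2$-to-$L^\infty$ smoothing bounds it at later times. ∎

We decrease $\delta_0$ so that $C\delta^2$ and $\delta^2\|\nabla^2V^*\|_\infty$ are below $\min(m,\rho)/4$. For small $z$ as in Lemma 1, the solution $V^*+e^{t\mathcal L}z$ then stays strictly inside the strip until time $T$, when it is prepared of type $j$.

This conclusion is robust. In the strip the system is linear, and its solution on $[0,T]$ depends continuously, in the supremum norm, on $\kappa$ and on the initial condition. For continuous initial data it also depends continuously on $p$: pull nearby domains back by diffeomorphisms close to the identity, and use the uniform Hölder estimates for parabolic equations. The strict inequalities that define a prepared state therefore survive small changes of all three.

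### Finitely many positions

**Lemma 2.** *For finitely many distinct positions, the map $w\mapsto(\Pi_pw)_p$, defined on smooth functions compactly supported in the square, is onto.*

*Proof.* Otherwise there are finite sums $h_p$ of eigenfunctions, not all zero, with $\sum_ph_p1_{\Omega_p}=0$. Among the positions with $h_p\neq0$, take the lexicographically largest $p$. A point on the right edge of its obstacle, just below the top corner, lies outside the obstacles at the other such positions.

In a small disc about this point, $\sum_{q\ne p}h_q$ is real-analytic. It vanishes on the half of the disc that is covered by the obstacle at $p$, and hence on the whole disc. Thus $h_p$ vanishes on the other half and, by analyticity, everywhere. This is a contradiction. ∎

*Proof of Theorem (i).* Let $j(p)$ be the type required at $p$. Use a fixed linear right inverse of the map in Lemma 2 to choose $w$ with $\Pi_pw=e^{-T\mathcal L}\Pi_p\chi_{j(p)}$ for every labelled $p$. Then $w\to0$ as $T\to\infty$. For large $T$, the initial condition $(V^*+w,g^*)$ reaches a prepared state of type $j(p)$ in each $\Omega_p$. Robustness and the Proposition complete the proof. ∎

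### Infinitely many positions

We now need perturbations that act on one position and are exactly invisible to the others. For smooth $\psi$, consider the initial condition

$$V=V^*+\psi,\qquad g=g^*+(\delta^2\nabla^2+3)\psi.\tag{2}$$

For $\kappa=0$ and small $\psi$, it satisfies the stationary equations in the interior. It evolves only if the normal derivative of $\psi$ is nonzero somewhere on the boundary.

We must therefore control all growing modes from a piece of one edge. Independence of boundary traces is a familiar hypothesis in boundary control (see Ref. [18]). In our geometry it can be proved.

**Lemma 3.** *Let $p_1/\ell$ be irrational. A finite sum of Neumann eigenfunctions of $\Omega_p$ that vanishes on an interval of the right edge of the obstacle is identically zero.*

*Proof.* Write the sum as $h=\sum_ih_i$, where the $h_i$ have distinct eigenvalues $\mu_i$. Between the right edge and the right wall, use coordinates $0<s<H$ and $0<y<\ell$. In this rectangle

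$$h_i=\sum_{n\ge0}Y_{in}(y)\cos\frac{n\pi s}{H},\qquad Y_{in}''=q_{in}Y_{in},\qquad q_{in}=\frac{n^2\pi^2}{H^2}-\mu_i .$$

Since $h_i$ is bounded, for large $n$ the function $Y_{in}$ is a combination of $e^{-y\sqrt{q_{in}}}$ and $e^{-(\ell-y)\sqrt{q_{in}}}$ with bounded coefficients. The trace $\sum_{i,n}Y_{in}(y)$ therefore converges absolutely and is holomorphic for $0<\operatorname{Re}y<\ell$. By hypothesis it vanishes there identically.

Group the terms by the value $q$ of $q_{in}$, and restrict to a vertical line in the complex $y$-plane. The finitely many groups with $q<0$ grow exponentially in one direction or the other, at distinct rates, unless they vanish. The group with $q=0$ is affine, and the rest of the series is bounded. Hence the groups with $q<0$ and the linear term vanish.

What remains is an absolutely convergent trigonometric series in $\operatorname{Im}y$ with distinct frequencies. Averaging against each frequency shows that its coefficients vanish. Thus every group vanishes.

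For $i\ne i'$, the equation $q_{in}=q_{i'n'}$ fixes $n^2-n'^2$ at a nonzero value, so it has finitely many solutions. For large $n$, therefore, $Y_{in}$ is alone in its group and is zero. Each $h_i$ thus agrees with an entire function in the rectangle and, by analyticity, throughout $\Omega_p$.

The derivative $\partial_1h_i$ vanishes on segments of the lines $x_1=0$, $x_1=p_1$ and $x_1=5\ell$, and hence on these whole lines. By uniqueness for the Cauchy problem, $h_i$ is even about each of them. It then has the incommensurate periods $2p_1$ and $10\ell$ in $x_1$, so it is independent of $x_1$. Hence $h$ is an entire function of $x_2$ alone that vanishes on an interval, and $h=0$. ∎

*Proof of Theorem (ii).* Since $Z$ is nowhere dense, we can choose labelled positions $p^{(n)}\in I^2$ with two properties:

- their first coordinates are distinct irrational multiples of $\ell$, lie outside $Z$, and have distance from $Z$ tending to zero;
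- the positions with each label accumulate at every point of $Z\times I$.

Each first coordinate is then isolated from the others. We may therefore choose smooth functions $r_n$, with disjoint compact supports in $(I\setminus Z)+\ell$, such that $r_n'(p_1^{(n)}+\ell)=1$. Put

$$\psi=\sum_n\psi_n,\qquad\psi_n=r_n(x_1)\beta_n(x_2),\qquad\beta_n\in C_c^\infty(9\ell/4,11\ell/4).$$

For $p=p^{(n)}$, the outward normal derivative of $\psi$ on $\partial\Omega_p$ is $-\beta_n$ on the right edge of the obstacle and zero elsewhere.

Fix $n$, and let $z$ solve $(\delta^2\nabla^2+3)z=0$ in $\Omega_p$ with this same normal derivative. Green's formula gives

$$(3-\delta^2\mu_k)\int_{\Omega_p}z\phi_k=\delta^2\int_{\text{right edge}}\beta_n\phi_k .\tag{3}$$

By Lemma 3, the right-hand sides can be prescribed freely for all $k$ with $\delta^2\mu_k\le3$. Set them to zero when $\delta^2\mu_k=3$. This ensures that a bounded solution $z$ exists, and we take it orthogonal to those modes. Choose the others so that $\Pi_pz=e^{-T_n\mathcal L}\Pi_p\chi_j$, where $j$ is the label of $p^{(n)}$.

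With a fixed linear choice of $\beta_n$, both $\psi_n$ and $z$ tend to zero as $T_n\to\infty$. Take $T_n$ so large that $C_{\delta,p}\|z\|_\infty<m/4$ and $\|\psi_n\|_{C^{n+2}}<2^{-n}\epsilon$, where $\epsilon\ll\min(m,\rho)$. Then $\psi$ is smooth and small.

The solution in $\Omega_{p^{(n)}}$ with initial condition (2) is

$$V=V^*+\psi-z+e^{t\mathcal L}z ,$$

with $g$ constant in time. By Lemma 1 it stays in the strip until time $T_n$, when it is prepared of type $j$. By robustness and the Proposition, a whole neighbourhood of $p^{(n)}$ leads to the required state. ∎

## 4 Conclusions

In the regime studied here, the outcomes at finitely many obstacle positions place no constraint on the outcome at any other position, unless the initial condition is known. The boundaries between outcomes can have the largest possible dimension, and can be shared by three outcomes on a set of nearly full area. These statements concern the continuum equations and infinite times, so they do not depend on a grid or on a stopping criterion.

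The mechanism is a single unstable stationary state that is compatible with every position. A fractal stability diagram can therefore be produced without appeal to spatiotemporal chaos. This does not exclude the chaotic mechanism proposed in Refs. [1,2] for the diagrams computed there.

The theorem has several limits. We keep the voltage equation and the proportions of Ref. [1], but we change the recovery rates, the cutoff $g_1$ and the size of the tissue, and we give no numerical value for $\delta_0$. The initial conditions have ordinary amplitudes but are finely tuned. Part (ii) needs $\varepsilon_1=0$; for sufficiently small $\varepsilon_1>0$, the same initial condition shows the three-way mixing down to any prescribed resolution. It remains open whether the broken-wave initial condition of Ref. [1], at the published rates, has a truly fractal diagram.

## Appendix A: Local Propagation

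Let $X$ be the universal cover of $\overline{\Omega}_p$, with path metric $d$ and closed balls $B(x,r)$. We lift the solution to $X$. A point is *up* if $|V-V_+(g)|\le\nu$, and *down* if $|V-V_-(g)|\le\nu$. Where $g$ is near $0$, we call down points *old* and up points *new*. Where $g$ is near $g_b$, we exchange these names.

**Lemma 4.** *There are constants $0<\sigma\ll\nu\ll m$ and $0<c_1<c_0$ such that the following hold for fixed $\rho<\ell/20$ and small $\delta$, uniformly in $x,t,p,\kappa$.*

*(a) Suppose that $g$ lies in $[-\sigma,g_b+\sigma]$ and varies by at most $\sigma$ on $B(x,10\rho)\times[t,t+\rho]$. Suppose also that $\pm(V-V_0(g))\ge m$ on $B(x,5\rho)$ at time $t$. Then, for $t+o(1)\le s\le t+\rho$,*

$$|V-V_\pm(g)|(x,s)\le\tfrac1{15}\sup_{y\in B(x,\rho)}|g(y,s)-g(x,s)|+o(1).$$

*If the ball is initially up, or initially down, then $V(x,\cdot)$ stays within $2\nu$ of that branch throughout the step.*

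*For the remaining parts, suppose that on $B(x,10\rho)\times[t-\rho,t+\rho]$ the values of $g$ lie in a fixed closed interval $J$ within $\sigma$ of $0$ or of $g_b$. Then $|c|>c_1$ on $J$. Fix $c'<\min_J|c|$ and $\max_J|c|<c''\le4$.*

*(b) If some point of $B(x,c'\rho)$ is new at time $t$, then $x$ is new at time $t+\rho$.*

*(c) If all of $B(x,c''\rho)$ is old at time $t$, then $x$ is old at time $t+\rho$.*

*(d) If no point of $B(x,5\rho)$ is new at time $t+\rho$, then (c) holds with $c_1$ in place of $c''$.*

Part (d) says that a partial transition travels more slowly than a complete one. This keeps the interfaces thin for all time.

*Proof.* We work in the original units, in which the step has length $\rho/\delta\to\infty$. Bounds on $g$ allow comparison with scalar bistable equations. We may take their nonlinearities to be smooth, at the cost of arbitrarily small changes in zeros and speeds.

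We use two standard facts about such an equation in the plane. Let its zeros be $z_0<z_*<z_1$, and let $c_*$ be the speed at which $z_1$ invades.

- **Spreading** [16]. If $c_*>0$ and $z_*<\alpha<z_1$, there is $R_0$ such that the solution with initial value $\alpha$ on a disc of radius $R_0$, and $z_0$ outside it, tends to $z_1$ uniformly on $|x|\le ct$ for each $c<c_*$.
- **Finite speed** [17,19]. If $c>\max(c_*,0)$, the solution with a constant initial value below $z_*$ on $|x|<c\Lambda$, and a fixed larger constant outside, satisfies $u(\cdot,\Lambda)\to z_0$ locally uniformly as $\Lambda\to\infty$. (The barrier of Ref. [17] applies radially, since the curvature term is $O(1/\Lambda)$.)

These solutions are monotone in the radius. They are therefore a subsolution and a supersolution, respectively, of the Neumann problem in tissue that is star-shaped about their centre (cf. Ref. [13]).

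By Gaussian heat-kernel bounds, there is a constant $M$ such that, over a time $\Lambda$, data beyond distance $M\Lambda$ have an exponentially small effect within distance $5\Lambda$. Star-shapedness is thus needed only in a disc of radius $M\Lambda$. It holds if the disc contains no obstacle corner. It also holds if the centre is at a corner or on the diagonal pointing out of it.

We also use *relaxation*, which follows by comparison with spatially constant solutions. After a long time, $V$ lies between the extreme stable zeros of the comparison equations, up to $o(1)$. If it stays a fixed distance to one side of their middle zeros, it lies between the stable zeros on that side, up to $o(1)$.

*Parts (a) and (c).* Fix a level strictly between the initial bound on $V$ and the middle zeros. If $V$ has passed this level at some point, finite speed shows that it had passed it a time $\Lambda$ earlier, at a point within distance $c\Lambda$. Here $\Lambda$ is a large constant, and we can take $c<c''$ in (c) and $c<4$ in (a).

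If the point is within $M\Lambda$ of a corner, we centre the disc at the corner and use a step so long that the extra distance $M\Lambda$ is negligible in comparison. Iterating backwards leads to a point deep inside the initial ball at which the level was passed within a bounded time. Comparison with a constant excludes this.

The argument applies to all points near $x$, so relaxation gives (c) and the estimate in (a). The factor $1/15$ is the larger of $|V_\pm'|$. Choosing the level close to the branch gives the last assertion of (a).

*Part (b).* Fix $\alpha$ between the middle zero and the new state. Call $y$ a *seed* if $V$ is beyond $\alpha$ on $B(y,R_0)$. By spreading, for each $c<\min_J|c|$ a seed makes all points within $c\Lambda$ seeds after any sufficiently long step $\Lambda$, provided the disc is star-shaped. A long enough step also makes them new. For $c=c_0/2$, the step length $\Lambda_0$ needed to produce seeds is independent of small $\nu$ and $\sigma$.

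If $\nu,\sigma,\delta\to0$, solutions centred at a new point converge locally uniformly to the constant new state. Indeed, any limit is a bounded solution of the scalar equation, defined for all negative times. It lies between the stable zeros and touches one of them, so the strong maximum principle applies. We can therefore fix $\nu$ such that a new point is surrounded by seeds out to distance $3M\Lambda_0$.

One of these seeds is more than $M\Lambda_0$ from the corners. Move it by slow steps until there is room for steps of speed $c>c'$. Then move it towards $x$, detouring around a corner if necessary, and wait by repeating steps in place. Finish with one long step, centred on the diagonal if $x$ is near a corner. The extra steps take bounded time, whereas $c>c'$ leaves a margin of order $1/\delta$. This proves (b).

*Part (d).* There is $\nu_1>0$ such that a point of $B(x,5\rho)$ which comes within $\nu_1$ of the new state stays new for the rest of the step. After a bounded delay, this follows from the construction above with slow steps only. During that delay it follows from the compactness argument, if $\nu_1$ and $\sigma$ are small.

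Under the hypothesis of (d), therefore, $V$ stays $\nu_1$ short of the new state in this ball. We may weaken the reaction term in the unused range, keeping its zeros, without changing the equation satisfied by $V$. This strictly lowers the front speed from $c_0$. Choose $c_1$ between $c_0$ and the lowered speeds for $g=0$ and $g=g_b$, and then decrease $\sigma$. The proof of (c), applied to the modified equation, gives (d). ∎

## Appendix B: Proof of the Proposition

We treat type $+$ first; type $-$ is its mirror image.

**Constants.** Choose $0<\eta<A/4$ with $\Gamma(A\pm2\eta)$ within $\sigma/2$ of $g_b$. Choose speeds

$$|c(\Gamma(A-\eta/3))|<c_s<c_-<c_0<c_+<c_f<|c(\Gamma(A+\eta/3))|,$$

with $c_\pm$ within $0.1\%$ of $c_0$, and a time $0<T_b\le c_0\eta/20$. Take $\eta$ and $T_b$ to be rational multiples of $A$.

Next take $\ell>20b$ large, and put $T_*=3.9\ell/c_0$. Then take $\rho$ small, with $A,\eta,T_b\in\rho\mathbb Z$. Choose $\delta$ last. We write $\zeta=\rho+e^{-T_*}$. Constants in $O(\cdot)$ do not depend on $\ell,\rho,\delta$ or time.

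**Sets that follow the pulse.** Let $S$ shift $X$ by one clockwise turn, which is the direction of propagation. For $F\subset X$, write $F^r=\bigcup_{y\in F}B(y,r)$.

Place the prepared state at time $-\rho$. By Lemma 4(a), at time $0$ the part $7\rho\le\xi\le b-7\rho$ of the upper channel is up. All tissue outside the part $-7\rho<\xi<b+7\rho$ is down.

Let $\Sigma$ be a lift of the cross-section $\xi=b-7\rho$. For $t\le0$, let $E_t$ consist of the points on or behind $\Sigma$ at distance at least $c_0|t|$ from it, and put $R_t=E_{t-A}$. Set $\hat E_0=E_0^{20\rho}$ and $\hat R_0=R_0^{20\rho}$. For $t=0,\rho,2\rho,\dots$, define

$$E_{t+\rho}=E_t\cup\{x\in E_t^{30\rho}:x\text{ is up at }t+\rho\},$$
$$\hat E_{t+\rho}=E_t\cup\{x\in E_t^{30\rho}:x\text{ is not down at }t+\rho\}.$$

Define $R$ and $\hat R$ in the same way, with up and down exchanged. Thus $E_t$ lies behind the front and $R_t$ behind the back. Let $\tau(x)$ be the first $t\in\rho\mathbb Z$ with $x\in E_t$. The *age* of $x$ is $t-\tau(x)$.

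We prove the following by induction on $t$.

- **(H1)** $E_t\subset\hat E_t\subset E_t^{20\rho}$, and likewise for $R$. Points of $E_t\setminus\hat R_t$ are up, and points of $SR_t\setminus\hat E_t$ are down.
- **(H2)** For $t>0$, $E_{t-\rho}^{c_-\rho}\subset E_t$ and $\hat E_t\subset\hat E_{t-\rho}^{c_+\rho}$. The same holds for $R$ with the speeds $c_1$ and $4$.
- **(H3)** $E_{t-A-\eta}\subset R_t\subset E_{t-A+\eta}$.
- **(H4)** If $Sx\in E_t$, then $\tau(x)\le t-T_*$.

They hold initially. For (H4) we use $d(\Sigma,S\Sigma)=4\ell$, which follows by projecting paths onto the convex obstacle. From (H1) and (H2), for $s\le t$,

$$E_s^{c_-(t-s)}\subset E_t\subset E_s^{c_+(t-s)+20\rho}.\tag{4}$$

The second inclusion is asserted for $s\ge-2A$; for negative times in this range the front is planar and inside the channel.

Assume (H1)–(H4) up to time $t$.

**Step 1: the recovery variable.** A point $x$ is in the *front layer* if $B(x,50\rho)$ meets both $E_t$ and its complement. The *back layer* is defined by $R_t$, and we include all translates under $S$.

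By (H3), (H4) and (4), different layers are separated by distances bounded below independently of $\rho$. By (H2), each layer passes a given point in time $O(\rho)$. Successive fronts are at least $T_*$ apart in time, and successive backs at least $T_*-2\eta$. Hence

$$\int_0^te^{-(t-s)}1_{\{x\text{ is in a layer at time }s\}}\,ds=O(\rho).$$

Let $\omega$ be the supremum of $|g(x,s)-g(y,s)|$ over $d(x,y)\le\rho$ and $s\le t$. Outside the layers, (H1) and Lemma 4(a) give

$$g_t=3-1.2g+3e\ \ \text{(up)},\qquad g_t=-1.15g+3e\ \ \text{(down)},\qquad|e|\le\omega/15+o(1),\tag{5}$$

apart from a time $o(1)$ in each step. The difference $\Delta=g(x)-g(y)$ therefore obeys $|\Delta|_t\le-|\Delta|+0.4\,\omega+o(1)$ there. At all other times $|\Delta|_t\le-|\Delta|+36$. Since $\Delta=O(\rho)$ initially, integration gives $\omega\le0.4\,\omega+O(\rho)$. Thus $\omega=O(\rho)$, uniformly in time.

Now integrate (5). On $SR_t\setminus E_t$ we obtain $g\ge-O(\rho)$ and

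$$g\le O(\rho)+O\big(e^{-(t-\tau(S^{-1}x))}\big).$$

These bounds hold initially because $g^0$ vanishes at ages above $2A$. By (H4), $g=O(\zeta)$ when a point enters $E$. It follows that

$$g=\Gamma(\text{age})+O(\zeta)\tag{6}$$

on $E_t\setminus R_t$ and in the back layer, and that $g=O(\zeta)$ in the front layer. By (H3) and (4), ages in the back layer are within $\eta+O(\rho)$ of $A$.

Since $|g_t|\le12$, the hypotheses of Lemma 4 on $g$ hold through time $t+\rho$. At the front we may use $c'=c_-$ and $c''=c_+$. At either interface we may use $c'=c_1$ and $c''=4$. By (6), at the back we may also use

$$c'=c_f\ \text{ at ages}\ge A+\eta/2,\qquad c''=c_s\ \text{ at ages}\le A-\eta/2.\tag{7}$$

**Step 2: (H1) and (H2).** Parts (b) and (c) of Lemma 4 give (H2) at time $t+\rho$.

Let $x\in\hat E_{t+\rho}\setminus E_t$, so that $x\in E_t^{24\rho}$. If some point of $B(x,5\rho)$ is up at time $t+\rho$, that point belongs to $E_{t+\rho}$. Otherwise (d) and (b) give

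$$x\in\hat E_t^{c_1\rho}\subset(E_t^{c_1\rho})^{20\rho}\subset E_{t+\rho}^{20\rho}.$$

In both cases $x\in E_{t+\rho}^{20\rho}$.

Next let $x\in E_{t+\rho}\setminus\hat R_{t+\rho}$. If $x\notin E_t$ or $x\in R_t^{30\rho}$, it is up by definition. Otherwise $B(x,5\rho)$ misses $\hat R_t$. Then $x$ stays up, by (a) if this ball lies in $E_t$, and by (b) if it does not. The assertions for $\hat R$ and for the down region follow in the same way.

In Steps 3 and 4, $t$ denotes the new time.

**Step 3: (H3).** For $t\le T_b$, the back has moved at most $4T_b+O(\rho)$, and (H3) is immediate. Let $t>T_b$.

Take $x\in E_{t-A-\eta}$. By (4) there is $y\in E_{t-T_b-A-\eta}\subset R_{t-T_b}$ with

$$d(x,y)\le c_+T_b+20\rho\le c_fT_b .$$

During $[t-T_b,t]$, all points on the geodesic from $y$ to $x$ have age at least $A+\eta-4T_b/c_--\rho\ge A+\eta/2$. By (7), $R$ advances along it at speed $c_f$. Hence $x\in R_t$.

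Conversely, suppose that $x\in R_t\setminus E_{t-A+\eta}$. By (4), no point within $4T_b$ of $x$ has age above $A-\eta/2$ up to time $t$. We can therefore trace $\hat R$ backwards from $x$ at speed $c_s$. This gives $y\in R_{t-T_b}\subset E_{t-T_b-A+\eta}$ with

$$d(x,y)\le c_sT_b+20\rho\le c_-T_b .$$

Then (4) puts $x$ in $E_{t-A+\eta}$, a contradiction.

**Step 4: (H4).** It suffices to consider $\tau(Sx)=t>0$. If $x\in E_0$, then $d(x,\Sigma)+d(Sx,\Sigma)\ge4\ell$, and (4) gives $t-\tau(x)\ge4\ell/c_+-O(\rho)>T_*$.

Otherwise let $T_1$ be $30\ell/c_0$ rounded to a multiple of $\rho$, and put $s=\max(0,t-T_1)$. Choose $y\in E_s$ with $d(y,Sx)\le c_+(t-s)+20\rho$. We claim that

$$d(x,E_s)\le d(y,Sx)-4\ell.\tag{8}$$

Given this, (4) yields

$$\tau(x)\le t+(c_+/c_--1)T_1-4\ell/c_-+O(\rho)\le t-T_* .$$

If $s=0$, a path from $y$ to $Sx$ crosses $\Sigma$ and then $S\Sigma$, which proves (8).

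If $s>0$, then $Sx\notin E_{t-\rho}$ implies $d(y,Sx)>20\ell$. A geodesic in $X$ consists of at most two straight segments, each shorter than $8\ell$, joined by a path along the obstacle. The geodesic from $y$ to $Sx$ therefore contains a complete turn along the obstacle, of length $4\ell$.

If this turn is clockwise, deleting it gives a path from $y$ to $x$, and (8) follows. If it were anticlockwise, deleting it would give a path from $y$ to $S^2x$, and hence $\tau(S^2x)\le t-T_*$. Then (H4) at that earlier time would contradict $\tau(Sx)=t$. This completes the induction.

**Step 5: the final states.** By (4), every point of $X$ is eventually activated. For large $t=\tau(x)$, the geodesic to $x$ from the point $y\in E_{t-T_1}$ supplied by (4) touches the obstacle. Inserting one turn gives $d(y,Sx)\le d(y,x)+4\ell$. With (4) and (H4), this yields

$$3.9\ell/c_0\le\tau(Sx)-\tau(x)\le4.1\ell/c_0 .$$

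Each point thus switches up at the times $\tau(S^kx)$, and down between $A-\eta$ and $A+\eta$ later. Outside windows of length $O(\rho)$ around these times, $V$ is near a stable branch. The two components of $W$ therefore never vanish together, and each beat carries $W$ once anticlockwise through the four quadrants.

Switching times at points a distance $\rho$ apart differ by $O(\rho)$. Counting beats therefore defines a continuous branch $\Theta$ of $\arg W$ on $X$, with $\Theta(S^{-1}x,t)=\Theta(x,t)+2\pi$ and $\Theta\to\infty$. This is RS$_+$.

For type $0$, all the tissue is down at time $0$. Step 1 applies with no layers, and Lemma 4(a) keeps $V<e_1$ for all later times. The system is then linear, and the maximum principle gives

$$\limsup\|V\|_\infty\le\tfrac1{20}\limsup\|g\|_\infty\le\tfrac3{20}\limsup\|V\|_\infty .$$

Both limits vanish, so the final state is Q. ∎
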